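\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\DInd}{D-Ind}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tilK}{\widetilde{K}}
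\newcommand{\tilT}{\widetilde{T}}

\begin{document}

\title{Orbital integrals and Dirac induction: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected semisimple Lie group with finite centre, and $K$ a maximal compact subgroup. Hochs and Wang evaluated orbital integrals on the generators of $K_0(C^*_rG)$ by means of a fixed point theorem for proper actions. We give a short proof of their formula that needs no index theorem, no heat kernel estimates and no representation theory of $G$. If $G$ and $K$ have equal rank, one change of variables turns the orbital integral of an operator with small propagation into the value at one point of that operator applied to a fixed test section. The formula then follows from the spectral theorem. If the ranks differ, the function to be integrated is identically zero.
\end{abstract}

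\tableofcontents

\section{Introduction}

Let $G$ be a connected semisimple Lie group with finite centre, and let $K<G$ be maximal compact. The $K$-theory of the reduced $C^*$-algebra $C^*_rG$ is freely generated by the indices $\DInd_K^G[V]$ of Dirac operators on $G/K$, twisted by irreducible representations $V$ of a double cover of $K$ \cite{CEN}. Integration over the conjugacy class of a semisimple element $g\in G$ is a trace, and so gives a homomorphism
\[
\tau_g\colon K_0(C^*_rG)\to\C.
\]

The main result of Hochs and Wang's paper \cite{HW}, Theorem 3.1 there, computes these homomorphisms for almost all $g$ in a maximal torus of $K$. They vanish if $\rank(G)\neq\rank(K)$, and otherwise
\begin{equation}\label{eq intro}
\tau_g(\DInd_K^G[V])=(-1)^{\dim(G/K)/2}\frac{\chi_V}{\chi_{\Delta}}(g),
\end{equation}
with $\chi_\Delta$ the graded character of the spin representation. In the equal rank case, it follows that orbital integrals separate $K$-theory classes and recover the characters of discrete series and their limits on that torus. For a recent application to inner forms, see Dai and Chao \cite{DC}.

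The proof in \cite{HW} specialises the fixed point theorem of \cite{HW2}, whose proof rests on heat kernel localisation. In the unequal rank case it also uses an $L^2$-index theorem on Euclidean space. Index formulas without the restriction to almost all $g$ were later obtained by Hochs, Song and Tang \cite{HST} and by Piazza, Posthuma, Song and Tang \cite{PPST}. One can also approach \eqref{eq intro} through Bismut's formula for orbital integrals of heat kernels \cite{Bismut}, or through harmonic analysis on $G$. In the latter direction, Song and Tang \cite{ST1} use Fourier inversion for orbital integrals, and Renard \cite{Renard} computes the orbital integrals of Labesse's index functions \cite{Labesse} from the density of tempered characters.

The work closest to the present paper is Song and Tang's note \cite{ST2}. They obtain the right hand side of \eqref{eq intro} on the motion group $K\ltimes\kp$, from a linear change of variables and a Fourier transform. They relate this to $G$ by a deformation of groups, using convergence of heat kernels along the deformation and a uniform Gaussian bound. (For the formula on $G$ itself, they refer to \cite{HW}.)

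Here we change variables directly on $G$, in such a way that nothing has to be known about the size or shape of any kernel. There are three steps.
\begin{itemize}
\item For all $t>0$, the left hand side of \eqref{eq intro} is the orbital integral of the supertrace of the kernel of $\phi(tD)$. Here $D$ is the Dirac operator, and $\phi$ is an even function with $\phi(0)=1$ and compactly supported Fourier transform (Lemma \ref{lem index}).
\item In the equal rank case and for small $t$, this integral is $\str\bigl((\phi(tD)s)(e)\bigr)$, for a smooth, compactly supported $s$ that \emph{does not depend on $t$} (Lemma \ref{lem section}). Letting $t\to0$ gives $\str s(e)$, which is the right hand side of \eqref{eq intro}.
\item In the unequal rank case, the supertrace of the kernel is zero at every point (Lemma \ref{lem zero}).
\end{itemize}
The analysis required is essential self-adjointness, finite propagation speed and elliptic regularity, which already enter the construction of the index.

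The ingredients have classical sources. The first step is the argument of McKean and Singer \cite{MS}, combined with the finite propagation method of Cheeger, Gromov and Taylor \cite{CGT}; compactly supported index functions on $G$ appear in \cite{Labesse}. The second is a homogeneous form of the idea in Atiyah and Bott's proof of their Lefschetz formula \cite{AB}, that a trace twisted by a map with simple fixed points extends to the identity operator. The third is a cancellation known for spinor heat kernels from Barbasch and Moscovici \cite{BM}, based on Parthasarathy's computation of $D^2$ \cite{Par}. Our contribution is the reduction to one test section, and the resulting proof of the theorem of Hochs and Wang.

\section{Preliminaries}

We keep $G$ and $K$ as above. As in \cite{HW}, we assume that $\dim(G/K)=2q$ is even. Let $\kg=\kk\oplus\kp$ be the Cartan decomposition, and give $\kp$ the inner product defined by the Killing form $B$. Write $o=eK$, let $d$ be the distance on $G/K$, and abbreviate $\exp X$ to $e^X$.

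The map $(X,k)\mapsto e^Xk$ is a diffeomorphism $\kp\times K\to G$. In these coordinates, Haar measure on $G$ is $j(X)\,dX\,dk$, for a smooth positive function $j$. Because $G/K$ has nonpositive curvature,
\begin{equation}\label{eq dist}
d(o,e^Xo)=|X|,\qquad d(e^Xo,e^Yo)\geq|X-Y|
\end{equation}
for $X,Y\in\kp$. See Sections I.13 and VI.1 in \cite{Helgason}.

\subsection{Dirac operators and kernels}

Let $\tilK\to K$ be the pullback of $\Spin(\kp)\to\SO(\kp)$ along $\Ad$. Let $\Delta=\Delta^+\oplus\Delta^-$ be the spin representation of $\tilK$, with Clifford action $c$ satisfying $c(X)^2=-|X|^2$. Fix an irreducible unitary representation $V$ of $\tilK$ for which the action on the graded space $\Sigma:=\Delta\otimes V$ factors through a representation $\sigma$ of $K$. We write $\str$ for the supertrace on $\End(\Sigma)$.

Sections of $E:=G\times_K\Sigma$ are functions $s\colon G\to\Sigma$ with $s(xk)=\sigma(k)^{-1}s(x)$. Let $\partial_X$ be the left invariant vector field defined by $X\in\kg$. In terms of an orthonormal basis $(X_i)$ of $\kp$, the Dirac operator on $E$ is
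\[
D=\sum_i\partial_{X_i}\otimes c(X_i)\otimes1_V.
\]

We use two general facts about Dirac operators on complete manifolds; see \cite{Chernoff} and Chapter 10 of \cite{HR}.
\begin{itemize}
\item[(D1)] Both $D$ and $D^2$ are essentially self-adjoint on $\Gamma_c^\infty(E)$, and for $\xi\in\R$ the operator $e^{i\xi D}$ enlarges supports by a distance of at most $|\xi|$.
\item[(D2)] If $D^ms\in L^2(E)$ for all $m\geq0$, then $s$ is smooth. On any compact set, $s$ and each of its derivatives are bounded by an expression $C\sum_{m\leq N}\|D^ms\|_{L^2}$, with $C$ and $N$ independent of $s$.
\end{itemize}

For $r>0$, put $G_r:=\{e^Xk;\ |X|\leq r,\ k\in K\}$. Let $\cA_r$ be the space of smooth functions $\kappa\colon G\to\End(\Sigma)$, supported in $G_r$, such that
\[
\kappa(kyk')=\sigma(k)\kappa(y)\sigma(k')\qquad(k,k'\in K,\ y\in G).
\]
Suppose that $\psi$ is a Schwartz function on $\R$ with $\supp\hat\psi\subset[-r,r]$. All operators $D^m\psi(D)D^n$ are bounded, so $\psi(D)$ has a smooth Schwartz kernel by (D2). By Fourier inversion and (D1), this is supported within distance $r$ of the diagonal. Since $\psi(D)$ commutes with $G$, this means that there is a unique $\kappa\in\cA_r$ with
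\begin{equation}\label{eq kernel}
(\psi(D)s)(x)=\int_G\kappa(y)s(xy)\,dy\qquad(s\in\Gamma_c^\infty(E),\ x\in G).
\end{equation}
We call $\kappa$ the \emph{kernel} of $\psi(D)$.

\subsection{Dirac induction}\label{sec DInd}

The class $\DInd_K^G[V]\in K_0(C^*_rG)$ is the image of $D$ under the assembly map of \cite{BCH}, whose definition we recall. Complete $\Gamma_c^\infty(E)$ to a graded Hilbert $C^*_rG$-module $\cE$, using the inner product $\langle s_1,s_2\rangle(x)=(s_1,x\cdot s_2)_{L^2}$, linear in $s_2$. Sending $s$ to the function $x\mapsto s(x^{-1})$ identifies $\cE^\pm$ with an orthogonal direct summand of the free module $C^*_rG\otimes\Sigma^\pm$, namely the image of averaging over $K$. The operator \eqref{eq kernel}, extended by zero on the complement, becomes left convolution by the matrix $\kappa\in C_c^\infty(G)\otimes\End(\Sigma)$.

Let $b\colon\R\to[-1,1]$ be any smooth, odd, increasing function with limit $1$ at infinity, whose distributional Fourier transform has compact support. Then $F=b(D)$ is a properly supported, equivariant operator representing the $K$-homology class of $D$. It defines an odd Fredholm operator on $\cE$, and $\DInd_K^G[V]$ is the index of $F_+\colon\cE^+\to\cE^-$. (Subscripts $\pm$ denote restriction to $\cE^\pm$.) With $S=1-F^2$, the usual formula for the boundary map in $K$-theory expresses this index as a difference of idempotents:
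\begin{equation}\label{eq idem}
\begin{gathered}
\DInd_K^G[V]=[P]-[Q],\\
P=\begin{pmatrix}S_+^2&S_+(1+S_+)F_-\\ S_-F_+&1-S_-^2\end{pmatrix},\qquad
Q=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{gathered}
\end{equation}
See for example Section 2 of \cite{CM}.

\begin{remark}
An arbitrary $K$-invariant inner product on $\kg$ is allowed in \cite{HW}. The line segment between two such inner products gives a homotopy of equivariant elliptic symbols on $G/K$. So the index does not depend on this choice, and we lose nothing by using the Killing form.
\end{remark}

\subsection{Orbital integrals}

For semisimple $g\in G$, with centraliser $Z$, set
\[
\tau_g(f):=\int_{G/Z}f(hgh^{-1})\,d(hZ),
\]
where $d(hZ)$ is the quotient of Haar measures on $G$ and $Z$. Following \cite{HW2}, we give compact groups volume one. So if $Z$ is compact, unimodularity of $G$ gives
\begin{equation}\label{eq cpt Z}
\tau_g(f)=\int_Gf(h^{-1}gh)\,dh.
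\end{equation}

The functional $\tau_g$ is a trace on Harish-Chandra's Schwartz algebra $\cC(G)\supset C_c^\infty(G)$, and $K_0(\cC(G))=K_0(C^*_rG)$; see Section 2.1 of \cite{HW2}. This is how $\tau_g$ is defined on $K_0(C^*_rG)$. All we need from the definition is the following. If $Q$ is a scalar idempotent matrix, and $P$ is an idempotent such that $P-Q$ has entries in $C_c^\infty(G)$, then
\begin{equation}\label{eq pairing}
\tau_g([P]-[Q])=\tau_g(\tr(P-Q)).
\end{equation}

\section{Orbital integrals of indices on $G/K$}

Choose a maximal torus $T<K$, with preimage $\tilT<\tilK$ and Weyl group $W_K$. Choose positive roots $R_c^+$ for $(K,T)$, with half sum $\rho_c$, and let $\lambda$ be the highest weight of $V$. We denote characters by $\chi$, and put $\chi_\Delta:=\chi_{\Delta^+}-\chi_{\Delta^-}$.

The centraliser of $\kt$ in $\kg$ is $\kt\oplus\kp^T$, so $\rank(G)=\rank(K)$ if and only if $\kp^T=0$. In that case the weights of $T$ on $\kp\otimes\C$ are the noncompact roots. As in \cite{HW}, we then take positive noncompact roots $R_n^+$ that match the grading of $\Delta$, in the sense that
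\begin{equation}\label{eq spin char}
\chi_\Delta|_{\tilT}=\prod_{\alpha\in R_n^+}(e^{\alpha/2}-e^{-\alpha/2}),
\end{equation}
and set $R^+:=R_c^+\cup R_n^+$. The quotient $\chi_V/\chi_\Delta$, where defined, has the same value at both lifts of an element of $T$.

\begin{theorem}[Hochs--Wang]\label{thm main}
\begin{itemize}
\item[(a)] Suppose that $\rank(G)=\rank(K)$. For every regular $g\in T$,
\[
\begin{split}
\tau_g(\DInd_K^G[V])&=(-1)^{q}\frac{\chi_V}{\chi_\Delta}(g)\\
&=(-1)^{q}\frac{\sum_{w\in W_K}\varepsilon(w)e^{w(\lambda+\rho_c)}}{\prod_{\alpha\in R^+}(e^{\alpha/2}-e^{-\alpha/2})}(g).
\end{split}
\]
The first equality holds for every $g\in T$ at which $\chi_\Delta$ is nonzero.
\item[(b)] Suppose that $\rank(G)\neq\rank(K)$. For every semisimple $g\in G$,
\[
\tau_g(\DInd_K^G[V])=0.
\]
\end{itemize}
\end{theorem}

This contains Theorem 3.1 in \cite{HW}, where both parts are proved for a set of elements of full measure in $T$, all of them regular.

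We begin by choosing the function $b$ in Subsection \ref{sec DInd}. Take an even Schwartz function $u\geq0$ with integral $2$ and $\supp\hat u\subset[-1/4,1/4]$. (For example, take a multiple of $v^2$, where $\hat v\in C_c^\infty(-1/8,1/8)$ is real, even and nonzero.) Set
\[
b(x):=\int_0^xu(y)\,dy,\qquad\phi:=(1-b^2)^2.
\]
Then $1-b^2$ is a Schwartz function, and $\supp\hat b\subset[-1/4,1/4]$ because $b'=u$. So $\phi$ is an even Schwartz function with $\phi(0)=1$ and $\supp\hat\phi\subset[-1,1]$. For $t>0$, let $\kappa_t\in\cA_t$ be the kernel of $\phi(tD)$.

\begin{lemma}\label{lem index}
For every semisimple $g\in G$ and every $t>0$,
\[
\tau_g(\DInd_K^G[V])=\tau_g(\str\kappa_t).
\]
\end{lemma}
\begin{proof}
Take $F=b(tD)$ in \eqref{eq idem}. Each of $S^2$, $SF$ and $S(1+S)F$ is of the form $\psi(D)$, with $\psi$ Schwartz and $\hat\psi$ compactly supported. Hence $P-Q$ is convolution by an element of $C_c^\infty(G)\otimes\End(\Sigma)$. Extend both $P$ and $Q$ to $C^*_rG\otimes\Sigma$, by $0$ on the complement of $\cE^+$ in $C^*_rG\otimes\Sigma^+$, and by $1$ on the complement of $\cE^-$ in $C^*_rG\otimes\Sigma^-$. This changes neither $[P]-[Q]$ nor the matrix $P-Q$, and makes $Q$ a scalar matrix. The diagonal blocks of $P-Q$ are $S_+^2$ and $-S_-^2$, and $S^2=\phi(tD)$. So $\tr(P-Q)=\str\kappa_t$, and \eqref{eq pairing} applies.
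\end{proof}

The next lemma is the main step. It does not involve the operator $D$.

\begin{lemma}\label{lem section}
Let $g\in K$ be such that $1-\Ad(g)$ is invertible on $\kp$. There are $r>0$ and $s\in C_c^\infty(G,\End(\Sigma))$, with $s(yk)=\sigma(k)^{-1}s(y)$ for $y\in G$ and $k\in K$, such that
\[
s(e)=\frac{\sigma(g)}{|\det_{\kp}(1-\Ad(g))|},
\]
and for all $\kappa\in\cA_r$,
\[
\tau_g(\str\kappa)=\str\int_G\kappa(y)s(y)\,dy.
\]
\end{lemma}
\begin{proof}
Define smooth maps $\Phi\colon\kp\to\kp$ and $\gamma\colon\kp\to K$ by
\[
e^{-X}ge^X=e^{\Phi(X)}\gamma(X).
\]
Then $\Phi(0)=0$, $\gamma(0)=g$ and $e^{\Phi(X)}o=e^{-X}e^{\Ad(g)X}o$. Differentiating the last equality gives $\Phi'(0)=\Ad(g)-1$. Together with \eqref{eq dist}, the same equality gives
\begin{equation}\label{eq proper}
|\Phi(X)|=d(e^Xo,ge^Xo)\geq|X-\Ad(g)X|\geq C|X|
\end{equation}
for a constant $C>0$. In particular, $o$ is the only fixed point of $g$ in $G/K$. So the centraliser of $g$ lies in $K$, and \eqref{eq cpt Z} holds.

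By the inverse function theorem, $\Phi$ maps an open ball $U$ around $0$ diffeomorphically onto an open set. Choose $r>0$ so small that $\Phi(U)$ contains the closed ball of radius $r$ around $0$, and that $|\Phi|>r$ outside $U$. The latter is possible by \eqref{eq proper}. Let $\eta\in C_c^\infty(\Phi(U))$ be equal to $1$ on that closed ball. For $X\in U$, $Y=\Phi(X)$ and $k\in K$, put
\[
s(e^Yk):=\frac{\eta(Y)\,j(X)}{j(Y)\,|\det\Phi'(X)|}\,\sigma(k)^{-1}\sigma(\gamma(X)),
\]
and let $s$ be zero elsewhere. This function is smooth and compactly supported, and has the required equivariance and value at $e$.

Let $\kappa\in\cA_r$. The function $\str\kappa$ is invariant under conjugation by $K$, and the product $\kappa s$ is invariant under right translation by $K$. So \eqref{eq cpt Z} and the substitution $Y=\Phi(X)$ yield
\[
\begin{split}
\tau_g(\str\kappa)&=\int_{\kp}\str\kappa(e^{-X}ge^X)\,j(X)\,dX\\
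&=\int_U\str\bigl(\kappa(e^{\Phi(X)})\sigma(\gamma(X))\bigr)\,j(X)\,dX\\
&=\int_{\Phi(U)}\str\bigl(\kappa(e^Y)s(e^Y)\bigr)\,j(Y)\,dY
=\str\int_G\kappa(y)s(y)\,dy.
\end{split}
\]
In the second and third equalities, we used that $\kappa(e^Y)=0$ if $|Y|>r$.
\end{proof}

\begin{lemma}\label{lem zero}
If $\rank(G)\neq\rank(K)$, then $\str\kappa_t=0$ for all $t>0$.
\end{lemma}
\begin{proof}
Clifford multiplication by a unit vector in $\kp^T$ is a $\tilT$-equivariant isomorphism $\Delta^+\to\Delta^-$. Every element of $\tilK$ is conjugate to an element of $\tilT$, so $\Delta^+$ and $\Delta^-$ have the same character. Hence there is an odd unitary operator $J$ on $\Delta$ that commutes with $\tilK$. We also write $J$ for $J\otimes1_V$. Acting pointwise, this is a unitary operator on $L^2(E)$ that preserves $\Gamma_c^\infty(E)$.

An element $Y\in\kk$ acts on $\Delta$ by
\[
\delta(Y)=\frac14\sum_{i,l}B([Y,X_i],X_l)\,c(X_i)c(X_l).
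\]
Let $(Y_a)$ be a basis of $\kk$ that is orthonormal for $-B$. By invariance of $B$, we have $[X_i,X_l]=-\sum_aB([Y_a,X_i],X_l)Y_a$. Therefore
\[
\begin{split}
D^2&=-\sum_i\partial_{X_i}^2+\frac12\sum_{i,l}\partial_{[X_i,X_l]}\otimes c(X_i)c(X_l)\otimes1_V\\
&=-\sum_i\partial_{X_i}^2-2\sum_a\partial_{Y_a}\otimes\delta(Y_a)\otimes1_V.
\end{split}
\]
So $J$ commutes with $D^2$ on $\Gamma_c^\infty(E)$, which is a core by (D1). As $\phi$ is even, $\phi(tD)$ is a function of $D^2$, and hence commutes with $J$ as well. By uniqueness of kernels, $J\kappa_t(y)J^{-1}=\kappa_t(y)$ for all $y\in G$. But conjugation by an odd operator changes the sign of the supertrace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Part (b) follows from Lemmas \ref{lem index} and \ref{lem zero}.

For part (a), let $g\in T$ be a point where $\chi_\Delta$ is nonzero. By \eqref{eq spin char},
\begin{equation}\label{eq det}
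\det\nolimits_{\kp}(1-\Ad(g))=\prod_{\alpha\in R_n^+}(1-e^{\alpha}(g))(1-e^{-\alpha}(g))=(-1)^q\chi_\Delta^2(g).
\end{equation}
This number is positive, since it is nonzero and the factor for $\alpha$ is $|1-e^\alpha(g)|^2$. Take $r$ and $s$ from Lemma \ref{lem section}. The columns of $s$ lie in $\Gamma_c^\infty(E)$, and we apply operators to $s$ column by column. Lemmas \ref{lem index} and \ref{lem section}, and \eqref{eq kernel} at $x=e$, show that
\begin{equation}\label{eq point}
\tau_g(\DInd_K^G[V])=\str\bigl((\phi(tD)s)(e)\bigr)\qquad(0<t\leq r).
\end{equation}

Since $\phi$ is bounded and continuous, and $\phi(0)=1$, the spectral theorem implies that $\phi(tD)\to1$ strongly as $t\to0$. So for every $m\geq0$,
\[
D^m(\phi(tD)s-s)=(\phi(tD)-1)D^ms\to0
\]
in $L^2$. By (D2), it follows that $(\phi(tD)s)(e)\to s(e)$. Hence \eqref{eq point} and \eqref{eq det} give
\[
\tau_g(\DInd_K^G[V])=\str s(e)=\frac{\chi_\Delta\chi_V}{(-1)^q\chi_\Delta^2}(g)=(-1)^q\frac{\chi_V}{\chi_\Delta}(g).
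\]
For regular $g$, the second expression in (a) results from inserting \eqref{eq spin char} and Weyl's character formula for $\chi_V$.
\end{proof}

\begin{remark}
The proof in \cite{HW} requires a Gaussian function on $G$ to be integrable over the conjugacy class of $g$. No such condition arises here, because all kernels used have compact support.
\end{remark}

\section{Consequences}

We end with two of the applications in Section 4 of \cite{HW}, which no longer depend on a fixed point theorem. Only here do we use that the classes $\DInd_K^G[V]$ generate $K_0(C^*_rG)$ \cite{CEN}.

\subsection{Separating $K$-theory classes}

The following deduction is the one in \cite{HW}.

\begin{corollary}
Suppose that $\rank(G)=\rank(K)$. The only class $x\in K_0(C^*_rG)$ such that $\tau_g(x)$ vanishes on a dense subset of $T$ is $x=0$.
\end{corollary}
\begin{proof}
Write $x$ as a finite sum $\sum_Vm_V\DInd_K^G[V]$. The regular elements form a dense open subset of $T$. So by Theorem \ref{thm main}(a), the continuous function $\sum_Vm_V\chi_V$ vanishes on a dense subset of $\tilT$, and hence on $\tilK$. Irreducible characters are linearly independent, so every $m_V$ is zero.
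\end{proof}

\subsection{Non-elliptic elements}

The $K$-theoretic Selberg principle is stated for almost all $g$ in \cite{HW}; see \cite{HST} for a version for linear groups without that restriction. It can be read off from the supports of the kernels $\kappa_t$.

\begin{corollary}
If $g\in G$ is semisimple and lies in no compact subgroup, then $\tau_g$ vanishes on $K_0(C^*_rG)$.
\end{corollary}
\begin{proof}
The map $\Ad$ has finite kernel and closed image, and $\Ad(g)$ is diagonalisable over $\C$ with determinant $1$. So the hypothesis implies that $\Ad(g)$ has an eigenvalue $\mu$ with $|\mu|>1$. Give $\kg$ the inner product that is the orthogonal sum of $-B|_{\kk}$ and $B|_{\kp}$. For $X\in\kp$, the operator $\ad X$ is symmetric and $\tr((\ad X)^2)=|X|^2$. Hence $\|\Ad(y)\|\leq e^t$ for all $y\in G_t$. If $e^t<|\mu|$, then the conjugacy class of $g$ is therefore disjoint from the support of $\kappa_t$. By Lemma \ref{lem index}, $\tau_g$ vanishes on every generator $\DInd_K^G[V]$.
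\end{proof}

\end{document}
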